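# A complete integral projective special Kähler manifold of finite volume with instanton corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a complete projective special Kähler surface of finite volume which has integral monodromy and is not locally symmetric. Near some of its cusps the prepotential is a cubic polynomial plus a non-trivial convergent instanton series, and yet no singularity occurs at finite distance. The monodromy representation is faithful, and its image is a thin subgroup of an arithmetic group commensurable with $\mathrm{Sp}(6,\mathbb Z)$. The one-loop deformed c-map then yields complete quaternionic Kähler manifolds of dimension 12 whose weak coupling region has finite volume.

**Contents.** Introduction. 1. Preliminaries. 2. Construction of the special Kähler structure. 3. Completeness and boundary behaviour. 4. The monodromy group. 5. The one-loop deformed c-map.

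## Introduction

The supergravity c-map of Ferrara and Sabharwal [FS] turns a projective special Kähler manifold into a quaternionic Kähler manifold of negative scalar curvature, and it preserves completeness [CHM]. Cortés, Dyckmanns and Suhr [CDS] proved that its one-loop deformation [RSV, ACDM] is also complete for two classes of initial manifolds: those with regular boundary behaviour, and the complete ones with cubic prepotential. String theory suggests that instanton corrections and a discrete duality group should lead further, to complete quaternionic Kähler manifolds of finite volume which are not locally symmetric. No such manifold is known, see [CRT] and [Y, §14.1].

The same question arises one step earlier, for the special Kähler manifolds themselves. Those provided by string theory are moduli spaces of Calabi–Yau threefolds. They have integral monodromy and finite volume [LS], and near a large volume point their prepotential is a cubic polynomial corrected by an instanton series. They are in general incomplete, because conifold degenerations lie at finite distance [CGH, W]. Complete examples include the ball quotients discussed in [GvG], but these are locally symmetric and have no instanton corrections. Over curves there is much more freedom, see [Fi]. In dimension at least two we know of no complete integral example of finite volume in the literature other than quotients of symmetric spaces.

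We show that completeness, finite volume, integrality and instanton corrections can all occur together.

**Theorem 1.** *The complex surface*
$$\bar M=\{(u,p)\in\mathbb C^3\times\mathbb C^3 \mid u_1u_2u_3=1,\quad u_j^3+p_j^3=1\ (j=1,2,3),\quad p\neq0\}$$
*carries a projective special Kähler structure with the following properties.*

1. *The metric is complete, has finite volume and is not locally homogeneous.*
2. *The monodromy group $\Gamma\subset \mathrm{Sp}(6,\mathbb R)$ preserves a lattice $\Lambda$ on which the symplectic form is integer valued.*
3. *$\bar M$ is aspherical and $\pi_1(\bar M)\to\Gamma$ is an isomorphism. The group $\Gamma$ is Zariski dense in $\mathrm{Sp}(6,\mathbb C)$ and has infinite index in $\mathrm{Sp}(\Lambda)$.*
4. *Near certain boundary points there are special coordinates in which the prepotential is*
$$F=(z^0)^2\Big(\kappa\, t_1t_2(t_1+t_2)+\Psi\big(e^{2\pi i t_1},e^{2\pi i t_2}\big)\Big),\qquad t_j=z^j/z^0,$$
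*where $\kappa\in\mathbb R\setminus\{0\}$ and $\Psi$ is a non-constant holomorphic function near $0\in\mathbb C^2$.*

Parts 2 and 3 say that $\Gamma$ is a thin group. The thin symplectic monodromy groups of [BT, BDN, Fi] come from one-parameter families. Ours contains $\mathbb Z^2$ and has Euler characteristic $243$.

The first section recalls the Hodge theoretic description of special Kähler geometry and the analytic results that we use. In the second section we obtain the special Kähler structure from a stable Higgs bundle. This follows Simpson's method of uniformization [Si1], in the logarithmic form due to Mochizuki [Mo1]. The surface $\bar M$ is an open part of one of Hirzebruch's Kummer covers [Hi], and the Higgs bundle is defined by a product of three logarithmic one-forms.

The third section proves completeness and determines the prepotential. The fourth section treats the monodromy. Integrality comes from an affine Hecke algebra, which plays the same role for the hypergeometric systems of Heckman and Opdam [HO]. Faithfulness is proved with the black hole attractor function, whose critical points were studied in [FGK]. A related Morse theoretic argument over curves is due to Filip [Fi].

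In the last section we apply the one-loop deformed c-map and divide by the lattice. This extends the finite volume construction of Cortés, Röser and Thung [CRT] from a locally symmetric base to an instanton corrected one.

Two questions are left open. The resulting quaternionic Kähler manifolds have infinite total volume, so the quaternionic finite volume problem is not solved here. We also do not know whether $\bar M$ parametrizes a family of Calabi–Yau threefolds.

## 1. Preliminaries

### 1.1 Special Kähler manifolds and variations of Hodge structure

We use the definitions of [CDS, §1]. Thus a projective special Kähler manifold $(\bar M,\bar g)$ is the quotient of a conical affine special Kähler manifold $M$ by its principal $\mathbb C^*$-action.

Let $(V_{\mathbb R},Q)$ be a real symplectic vector space of dimension $2n+2$, let $V$ be its complexification, and put $\gamma(a,b)=iQ(a,\bar b)$. Consider an immersed complex Lagrangian cone in $V$ on which $\gamma$ has signature $(1,n)$ and is positive on the position vector. Such a cone is conical affine special Kähler, and the real part of the immersion gives flat coordinates [ACD, CM]. A suitable Lagrangian splitting of $V_{\mathbb R}$ gives special coordinates $z^I$, in which the cone is the graph of $dF$. The function $F$ is the prepotential.

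Now let $E=E^3\oplus E^2\oplus E^1\oplus E^0$ be a polarized real variation of Hodge structure of weight three over $\bar M$. Denote the Hodge norm by $\|\cdot\|$ and the Higgs field by $\theta$, so that $\theta_vE^p\subset E^{p-1}$. Suppose that $L=E^3$ is a line bundle and that $\theta:T\bar M\to\operatorname{Hom}(L,E^2)$ is an isomorphism. In flat trivializations, $M=L\setminus 0$ is a cone as above, with tangent spaces $E^3\oplus E^2$. Hence $\bar M$ is projective special Kähler, see [Fr, §4] and [MS].

If $s$ is a local holomorphic generator of $L$, then $-\log\|s\|^2$ is a Kähler potential and
$$|v|_{\bar g}=\|\theta_vs\|/\|s\|. \tag{1.1}$$
Let $s^{-1}$ be the dual generator of $E^0\cong L^{-1}$. The *cubic form* $C\in H^0(S^3T^*\bar M\otimes L^{-2})$ is defined by
$$\theta_{v_1}\theta_{v_2}\theta_{v_3}s=C_s(v_1,v_2,v_3)\,s^{-1}. \tag{1.2}$$
The scalar curvature is a constant plus a positive multiple of $|C|^2$, see [Ma].

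**Definition 2** ([Fr]). The structure is *integral* if the monodromy preserves a lattice in $V_{\mathbb R}$ on which $Q$ is integer valued.

### 1.2 Logarithmic Higgs bundles

Let $Z$ be a smooth projective surface with a fixed ample class, let $D$ be a simple normal crossing divisor, and put $\mathcal T=T_Z(-\log D)$. A *system of Hodge bundles* is a holomorphic vector bundle $E=\bigoplus E^p$ with maps $\theta:E^p\to E^{p-1}\otimes\mathcal T^*$ such that $\theta\wedge\theta=0$.

Suppose $c_1(E)=0$. The system is *stable* if every nonzero $\theta$-invariant subsheaf of lower rank has negative degree. It suffices to test graded subsheaves. Indeed, passing to the associated graded sheaf for the filtration $\bigoplus_{q\le p}E^q$ preserves rank, degree and invariance.

**Theorem 3** (Mochizuki [Mo1, Thm. 1.4], [Mo2, Thm. 1.1]; see also [Si2]). *Let $(E,\theta)$ be stable with $c_1(E)=0$ and $\operatorname{ch}_2(E)=0$. Then $E|_{Z\setminus D}$ has a Hermitian metric $h$, unique up to a constant factor, such that:*

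- *the connection $\nabla=\nabla^h+\theta+\theta^*$ is flat, where $\nabla^h$ is the Chern connection;*
- *the local sections of $E$ are the holomorphic sections whose norm grows more slowly than every negative power of the distance to $D$.*

*The flat bundle is irreducible and has unipotent local monodromy around $D$.*

Suppose that this flat bundle is a polarized real variation of Hodge structure. Near a point of $D$, choose coordinates $q_1,q_2$ with $D=\{\prod_{j\in I}q_j=0\}$. For $j\in I$ let $N_j$ be the logarithm of the monodromy around $\{q_j=0\}$, and put
$$\tau_j=\frac{\log q_j}{2\pi i},\qquad y_j=-\log|q_j|\geq 1,\qquad \partial_j=q_j\frac{\partial}{\partial q_j}.$$
The local Poincaré metric is
$$g_P=\sum_{j\in I}\frac{|dq_j|^2}{|q_j|^2y_j^2}+\sum_{j\notin I}|dq_j|^2 .$$
In Sections 1 to 4 the letter $c$ denotes a positive constant which may change from line to line.

**Theorem 4** ([Sch], [CKS, §5], [Ka]).

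(a) *The Hodge filtration extends to Deligne's canonical extension, with associated graded bundle $(E,\theta)$. In particular a local generator of $E^3$ has the form $s=\exp(\sum_{j\in I}\tau_jN_j)\,a(q)$ with $a$ holomorphic. Each $N_j$ lowers the limit filtration by one step and induces the residue $\theta_{\partial_j}$, up to a universal nonzero factor. At smooth points of $D$, $N_j$ and the residue have the same Jordan type.*

(b) *The operator norm of $\theta_v$ is at most $c|v|_{g_P}$.*

(c) *Near a smooth point of $D$ at which $N^{m+1}=0$, every local section $e$ of $E$ satisfies $\|e\|^2\le c\,y^m$.*

## 2. Construction of the special Kähler structure

### 2.1 A criterion

Let $L$ be a line bundle on $Z$ and let $C\in H^0(Z,S^3\mathcal T^*\otimes L^{-2})$. Put
$$E^3=L,\qquad E^2=L\otimes\mathcal T,\qquad E^1=L^{-1}\otimes\mathcal T^*,\qquad E^0=L^{-1},$$
$$\theta_v s=s\otimes v,\qquad \theta_v(s\otimes w)=s^{-1}\otimes C_s(v,w,\cdot),\qquad \theta_v(s^{-1}\otimes\xi)=\xi(v)\,s^{-1}. \tag{2.1}$$
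The symmetry of $C$ gives $\theta\wedge\theta=0$. Clearly $c_1(E)=0$. With $K=c_1(\mathcal T^*)$ we have
$$\operatorname{ch}_2(E)=3L\cdot L-2K\cdot L+K\cdot K-2c_2(\mathcal T). \tag{2.2}$$

**Proposition 5.** *If $(E,\theta)$ is stable and $\operatorname{ch}_2(E)=0$, then $Z\setminus D$ is projective special Kähler with cubic form $C$ and irreducible monodromy. Every finite group acting on $(Z,D,E,\theta)$ preserves the flat connection.*

*Proof.* Let $h$ be the metric of Theorem 3. By uniqueness it is invariant under every finite group of automorphisms, which gives the last assertion. For $|\lambda|=1$, multiplication by $\lambda^p$ on $E^p$ rescales $\theta$ by a unit complex number. This preserves the defining properties of $h$. Hence $h$ is invariant under these maps as well, and the $E^p$ are mutually orthogonal.

Define a holomorphic symplectic form $S$ on $E$ by
$$S(s,s^{-1})=1,\qquad S(s\otimes w,s^{-1}\otimes\xi)=-\xi(w),$$
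with $S(E^p,E^q)=0$ unless $p+q=3$. By (2.1) each $\theta_v$ is skew with respect to $S$. Thus $S$ identifies $(E,\theta)$ with its dual. By uniqueness we may scale $h$ so that this identification is an isometry.

Define an antilinear map $j$ by $h(a,b)=S(a,jb)$. It is antiunitary and $\nabla^h$-parallel, it maps $E^p$ to $E^{3-p}$, and it satisfies $j^2=-1$ and $j\theta_v^*=-\theta_vj$. Let $\varepsilon=(-1)^{p+1}$ on $E^p$. Since $\varepsilon$ anticommutes with $j$, $\theta_v$ and $\theta_v^*$, the map $\sigma=j\varepsilon$ satisfies
$$\sigma^2=1,\qquad \sigma\theta_v^*=\theta_v\sigma .$$
So $\sigma$ is a $\nabla$-parallel real structure.

The form $Q=-iS$ is $\nabla$-parallel, and $iQ(a,\sigma b)=h(a,\varepsilon b)$ is Hermitian. This shows that $Q$ is real, and that $\gamma$ is positive on $E^3$ and negative on $E^2$. Finally $\nabla^{0,1}=\bar\partial+\theta^*$ preserves $\bigoplus_{q\ge p}E^q$, and $\nabla^{1,0}$ lowers this filtration by one step through $\theta$. We have obtained a polarized real variation of Hodge structure as in §1.1. ∎

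### 2.2 The surface

Let $T=\{x\in(\mathbb C^*)^3\mid x_1x_2x_3=1\}$. Its closure in $(\mathbb P^1)^3$ is the del Pezzo surface of degree six. The complement of $T$ is the hexagon formed by the curves $\{x_i=0,\ x_j=\infty\}$. The three curves $\{x_j=1\}$ meet only at $(1,1,1)$, with distinct tangents.

Blowing up this point gives the del Pezzo surface $Y$ of degree five. Its ten $(-1)$-curves are the six sides of the hexagon, the strict transforms of the curves $\{x_j=1\}$, and the exceptional curve. Each has degree one with respect to the ample class $-K_Y$.

Let $\pi:Z\to Y$ be the normalization of $Y$ in the field obtained by adjoining $u_j$ and $p_j$ with
$$u_j^3=x_j,\qquad p_j^3=1-x_j,\qquad u_1u_2u_3=1 .$$
This is Hirzebruch's Kummer cover of exponent three for the complete quadrangle [Hi]. The surface $Z$ is smooth and the Galois group is $(\mathbb Z/3)^5$. Along the ten curves, $\pi$ has the local form $(a,b)\mapsto(a^3,b)$ or $(a^3,b^3)$.

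Denote by $H$, $\Delta_j$ and $R$ the reduced preimages of the hexagon, of the strict transform of $\{x_j=1\}$ and of the exceptional curve. Put
$$D=H+R,\qquad L=\mathcal O_Z(\Delta_1+\Delta_2+\Delta_3+3R),\qquad \alpha_j=\frac{dx_j}{x_j}.$$
Then $H\cap R=\emptyset$, and $Z\setminus D$ is the surface $\bar M$ of Theorem 1. The $\alpha_j$ are sections of $\mathcal T^*$ with $\alpha_1+\alpha_2+\alpha_3=0$.

**Lemma 6.**

1. *The section $\alpha_j$ vanishes along $2\Delta_j+3R$.*
2. *$\det\mathcal T^*\cong L^{\otimes2}$.*
3. *$L\cdot L=162$ and $c_2(\mathcal T)=e(\bar M)=243$.*

*Proof.* We have $\alpha_j=-d(p_j^3)/x_j$, and $p_j$ vanishes simply along $\Delta_j$ and $R$. Near $R=\{q=0\}$ write $p_j=qf$. Then
$$d(p_j^3)=3q^3f^2\,(f\,dq/q+df),$$
which proves 1.

The logarithmic form $\alpha_1\wedge\alpha_2$ has no zeros on the del Pezzo surface of degree six. On $Y$, as a form with logarithmic poles also along the exceptional curve, it vanishes to order two along that curve. Its divisor on $Z$ is therefore $2\sum\Delta_j+6R$. This proves 2.

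The class $3L$ is the pullback of the sum of the fibre classes of the three projections $x_j$. This sum has square $6$, so $L\cdot L=243\cdot 6/9=162$.

Each curve $\{x_j=1\}\subset T$ with the identity removed has Euler characteristic $-1$, and $\pi$ has $81$ sheets over it. The complement of the three curves in $T$ has Euler characteristic $2$. Hence $e(\bar M)=2\cdot243-3\cdot81=243$. ∎

By part 1, the symmetric product $\alpha_1\alpha_2\alpha_3$ vanishes along $2\sum\Delta_j+9R$. It therefore defines a section
$$C=\alpha_1\alpha_2\alpha_3\in H^0(Z,S^3\mathcal T^*\otimes L^{-2}),$$
which vanishes to order at least three along $R$.

### 2.3 Stability

**Theorem 7.** *The system of Hodge bundles (2.1) defined by $(L,C)$ is stable and has $\operatorname{ch}_2=0$. Hence $\bar M$ is projective special Kähler with cubic form $C$.*

*Proof.* By (2.2) and Lemma 6,
$$\operatorname{ch}_2(E)=3L\cdot L-2c_2(\mathcal T)=486-486=0 .$$

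Measure degrees with the ample class $-\pi^*K_Y$, normalized so that $\deg\Delta_j=\deg R=1$. Then $\deg L=6$ and $\deg\det\mathcal T^*=12$.

Let $\mathcal N\subset\mathcal T^*$ be a line subsheaf. It is not proportional to both $\alpha_1$ and $\alpha_2$. For a suitable $j$, the wedge product with $\alpha_j$ therefore gives a nonzero map
$$\mathcal N\otimes\mathcal O(2\Delta_j+3R)\to\det\mathcal T^* .$$
So $\deg\mathcal N\le 7$. Since $\mathcal T\cong\mathcal T^*\otimes L^{-2}$, both $E^2$ and $E^1$ are isomorphic to $L^{-1}\otimes\mathcal T^*$. This bundle has degree $0$, and all of its subsheaves have degree at most $1$.

Let $\mathcal F=\bigoplus\mathcal F^p$ be a nonzero graded invariant subsheaf. At a general point, $C$ is the binary cubic $-\alpha_1\alpha_2(\alpha_1+\alpha_2)$, whose two partial derivatives are linearly independent. Thus $C(v,\cdot,\cdot)\ne0$ for $v\neq0$, and the covectors $C(v,w,\cdot)$ span $\mathcal T^*$. It follows that $\mathcal F^0\neq0$, and that $\mathcal F$ has full rank if $\mathcal F^3\ne0$. If $\mathcal F$ has lower rank, then $\mathcal F^3=0$ and
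$$\deg\mathcal F\le 1+1-6<0 .$$
Proposition 5 now applies. ∎

## 3. Completeness and boundary behaviour

### 3.1 Completeness and finite volume

We first record the cubic form at the three kinds of boundary points. The first two formulas hold up to a nowhere vanishing holomorphic factor.

**(A)** At a double point of $H$, two of the functions $u_j^{\pm1}$ are coordinates $q_1,q_2$. With $\xi_j=dq_j/q_j$ we have
$$C_s=\xi_1\xi_2(\xi_1+\xi_2).$$

**(B)** At a smooth point of $H$ we may renumber so that $H=\{x_1=0,\ x_3=\infty\}$ locally. Take $q=u_1$ and a local coordinate $w$ on the curve $u_2^3+p_2^3=1$. Then $\alpha_2=\phi(w)\,dw$, where $\phi$ has divisor $2\Delta_2$. With $\xi=dq/q$ we have
$$C_s=\xi\,dw\,(3\xi+\phi\,dw).$$

**(C)** Along $R=\{q=0\}$, the form $C_s$ is divisible by $q^3$.

In case (B) the residue $\theta_{q\partial_q}$ has cube zero. In case (C) it has rank two and square zero. By Theorem 4(a), the monodromy logarithms satisfy
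$$N^3=0\ \text{ along } H,\qquad N^2=0\ \text{ and }\ \operatorname{rk}N=2\ \text{ along } R. \tag{3.1}$$

**Theorem 8.** *The metric $\bar g$ is complete and has finite volume. The function $|C|$ is bounded and tends to zero along $R$. In particular $\bar g$ is not locally homogeneous.*

*Proof.* By (1.1) and Theorem 4(b), $\bar g\le c\,g_P$ near every point of $D$. So the volume is finite.

We next prove the reverse inequality near $H$. From (1.1), (1.2), Theorem 4(b) and $\|s^{-1}\|=\|s\|^{-1}$ we obtain
$$|C_s(v_1,v_2,v)|\le c\,\|s\|^2\,|v_1|_{g_P}\,|v_2|_{g_P}\,|v|_{\bar g}. \tag{3.2}$$
By Theorem 4(a),
$$\|s\|^2=\gamma\Big(\exp\Big(\frac i\pi\sum_{j\in I} y_jN_j\Big)a,\ a\Big).$$
Any product of four of the $N_j$ vanishes. Together with (3.1), this gives
$$\|s\|^2\le c\,y_1y_2(y_1+y_2)\ \text{ in case (A)},\qquad \|s\|^2\le c\,y^2\ \text{ in case (B)}.$$

In case (A) assume by symmetry that $y_1\le y_2$. Taking $(v_1,v_2)=(\partial_2,\partial_2)$ and $(\partial_1,\partial_2)$ in (3.2), we find
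$$|\xi_1(v)|\le c\,y_1|v|_{\bar g},\qquad |\xi_1(v)+\xi_2(v)|\le c\,y_2|v|_{\bar g}.$$
Hence also $|\xi_2(v)|\le c\,y_2|v|_{\bar g}$.

In case (B), taking $(v_1,v_2)=(q\partial_q,q\partial_q)$ and $(q\partial_q,\partial_w)$ gives
$$|dw(v)|\le c\,|v|_{\bar g},\qquad \big|\xi(v)+\tfrac13\phi\,dw(v)\big|\le c\,y\,|v|_{\bar g}.$$

In both cases $g_P\le c\,\bar g$. Inserting this in (3.2) shows that $|C|$ is bounded near $H$.

Near $R$, Theorem 4(c) and (3.1) give $\|e\|^2\le c\,y$ for every local section $e$ of $E$. Let $\beta$ be a local section of $\mathcal T^*$. Then
$$|\beta(v)|=|S(s\otimes v,\,s^{-1}\otimes\beta)|\le\|s\|\,|v|_{\bar g}\,\|s^{-1}\otimes\beta\|\le c\,y\,|v|_{\bar g}. \tag{3.3}$$
By (C) it follows that
$$|C|\le c\,|q|^3y^3\|s^{-1}\|^2\le c\,|q|^3y^4\longrightarrow0 .$$
Since $C\not\equiv0$, the scalar curvature is not constant.

Finally, let $\sigma_D$ be a defining section of $D$, with a smooth norm such that $|\sigma_D|<1/e$. The function $\log(-\log|\sigma_D|)$ is an exhaustion of $\bar M$. Its gradient is bounded near $H$ because $g_P\le c\,\bar g$, and near $R$ because of (3.3). Therefore $\bar g$ is complete. ∎

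### 3.2 The prepotential

The following is the usual description of a maximally unipotent boundary point, compare [De]. We include the argument because we have not yet constructed a lattice.

**Proposition 9.** *At a double point of $H$, the endomorphism $(N_1+N_2)^3$ has rank one. Near this point the prepotential has the form given in Theorem 1(4), with $\Psi$ holomorphic near $0$.*

*Proof.* By (A) and (2.1), the residues generate the fibre of $E$ from $E^3$. Hence $V$ is a cyclic module over $\mathbb C[N_1,N_2]$, generated by $a(0)$. It follows that $V_{\mathbb R}$ has a generator $e_0$ over $\mathbb R[N_1,N_2]$.

Let $\mathfrak m$ be the ideal generated by $N_1$ and $N_2$, and write $N_t=t_1N_1+t_2N_2$. Since $\mathfrak m^4=0$, the subspace $\mathfrak m^2V$ is isotropic. Its codimension is at most three, so it is Lagrangian, and $e_0,N_1e_0,N_2e_0$ form a basis modulo it. The space $\mathfrak m^3V$ is $Q$-orthogonal to the hyperplane $\mathfrak mV$, so its dimension is at most one.

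By (A), $Q(e_0,N_t^3e_0)$ is a nonzero real multiple of $t_1t_2(t_1+t_2)$. This proves the first assertion.

The partial derivatives of this cubic are linearly independent. After adding an element of $\mathfrak m^2V_{\mathbb R}$ to $e_0$, we may therefore assume $Q(e_0,N_je_0)=0$. We also have $Q(N_1e_0,N_2e_0)=0$, because $N_1N_2$ is self-adjoint. Thus
$$V_{\mathbb R}=\operatorname{span}(e_0,N_1e_0,N_2e_0)\oplus\mathfrak m^2V_{\mathbb R}$$
is a Lagrangian splitting. Let $z^0,z^1,z^2$ be the corresponding coordinates on the first summand.

On our cone, $t_j=z^j/z^0$ differs from $\tau_j$ by a holomorphic function of $q$. So the functions $e^{2\pi it_j}$ are local coordinates on $Z$ which define the two branches of $H$.

The cone over the orbit $t\mapsto\exp(N_t)e_0$ is Lagrangian, and its prepotential is $(z^0)^2\kappa\,t_1t_2(t_1+t_2)$ with $\kappa$ real and nonzero. Both cones are invariant under $\exp N_j$. This map acts on prepotentials by the shift $t_j\mapsto t_j+1$ and the addition of a fixed quadratic polynomial. The difference of the two prepotentials, divided by $(z^0)^2$, is therefore a single valued function of $(e^{2\pi it_1},e^{2\pi it_2})$.

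By Euler's identity $F=\frac12\sum z^IF_I$ and Theorem 4(a), this function has at most logarithmic growth. Hence it extends holomorphically to a neighbourhood of the origin. ∎

We show in Corollary 12 that $\Psi$ is not constant.

## 4. The monodromy group

Let $\Gamma\subset\mathrm{Sp}(V_{\mathbb R})$ be the image of $\pi_1(\bar M)$. It acts irreducibly on $V$ by Proposition 5.

### 4.1 Integrality

The group $S_3$ permutes the coordinates of $(\mathbb C^*)^3$. It acts on $T$ through the quotient map
$$(z_1,z_2,z_3)\mapsto x=(z_1/z_2,\ z_2/z_3,\ z_3/z_1).$$
This action extends to $Y$, and each of its elements lifts to $Z$. For example, the transposition of $z_1$ and $z_2$ lifts to
$$(u,p)\mapsto(u_1^{-1},u_3^{-1},u_2^{-1},\,-p_1/u_1,\,-p_3/u_3,\,-p_2/u_2).$$

Let $G$ be the finite group of all lifts, and let $\chi:G\to\{\pm1\}$ be the sign character. The group $G$ preserves $D$ and the divisor defining $L$. It multiplies $\alpha_1\alpha_2\alpha_3$ by $\chi$. Let $G$ act on $E^3\oplus E^2$ in the natural way, and on $E^1\oplus E^0$ by the natural action twisted by $\chi$. Then $\theta$ is equivariant, so $G$ preserves the flat connection.

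**Theorem 10.** *The projective special Kähler structure on $\bar M$ is integral.*

*Proof.* Let $\mathcal C$ be the space of unordered triples of distinct points of $\mathbb C^*$. The fibre product $(\mathbb C^*)^3\times_T\bar M$, with the preimage of $\bigcup\Delta_j$ removed, is an unramified Galois cover of $\mathcal C$ with group $G$. The equivariant flat bundle descends to $\mathcal C$. We obtain a representation on $V$ of the annular braid group $\mathcal B=\pi_1(\mathcal C)$, whose image contains $\Gamma$.

Take a base point with $0<z_1\ll z_2\ll z_3$. The group $\mathcal B$ is generated by the half twists $\sigma_1,\sigma_2$ and by the loop $J_1$ in which $z_1$ circles the origin. The elements
$$J_1,\qquad J_2=\sigma_1J_1\sigma_1,\qquad J_3=\sigma_2J_2\sigma_2$$
commute, and $J_k$ moves $z_k$ once around a circle centred at $0$.

The images of these three loops in $T$ stay near a vertex of the hexagon. Their cubes lift to closed loops near a double point of $H$, so they act unipotently. Hence the eigenvalues of the $J_k$ are cube roots of unity.

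Next consider $\sigma_1$. The stabilizer in $G$ of a general point of $\Delta_1$ is cyclic of order six. The monodromy of $\sigma_1$ is conjugate to the action of a generator $g$ of this stabilizer on the fibre of $E$. The element $g$ acts on the tangent space with eigenvalues $1$ and $\zeta$, where $\zeta$ is a primitive sixth root of unity. It acts by $\zeta$ on the fibre of $L$, which is the normal line of $\Delta_1$. Moreover $\chi(g)=-1=\zeta^3$. The eigenvalues of $g$ are therefore
$$\zeta\ \text{ on }E^3,\qquad \zeta,\zeta^2\ \text{ on }E^2,\qquad \zeta^2,\zeta\ \text{ on }E^1,\qquad \zeta^2\ \text{ on }E^0 .$$
Since $g$ has finite order and $\sigma_2$ is conjugate to $\sigma_1$, the relations
$$(\sigma_i-\zeta)(\sigma_i-\zeta^2)=0\qquad(i=1,2)$$
hold on $V$.

The quotient of the group ring $\mathbb Z[\zeta][\mathcal B]$ by these relations is the affine Hecke algebra of $\mathrm{GL}_3$. By Bernstein's theorem [Lu, §3], it is spanned over $\mathbb Z[\zeta]$ by the elements $\sigma_wJ_1^{k_1}J_2^{k_2}J_3^{k_3}$. Here $k_i\in\mathbb Z$, and $\sigma_w$ is the positive reduced braid of $w\in S_3$.

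Let $v\in V$ be a common eigenvector of the $J_k$. Its eigenvalues are units of $\mathbb Z[\zeta]$, so $\sum_{w\in S_3}\mathbb Z[\zeta]\,\sigma_wv$ is invariant under $\mathcal B$. By irreducibility it spans the six-dimensional space $V$. The six vectors $\sigma_wv$ thus form a basis in which $\mathcal B$ acts by matrices over $\mathbb Z[\zeta]$. As $\Gamma$ is real, its traces lie in
$$\mathbb Z[\zeta]\cap\mathbb R=\mathbb Z .$$

By Burnside's theorem, $\Gamma$ contains a basis of $\operatorname{End}V_{\mathbb R}$. Since all traces are integers, $\Gamma$ lies in the $\mathbb Z$-span of the dual basis for the trace form. Hence the $\mathbb Z$-span $\mathcal O$ of $\Gamma$ is a lattice in $\operatorname{End}V_{\mathbb R}$.

The logarithm of a unipotent element of $\Gamma$ lies in $\mathcal O\otimes\mathbb Q$. By Proposition 9, this algebra contains an element $n$ of rank one. Then $\mathcal On$ is a $\Gamma$-invariant lattice in the left ideal $(\operatorname{End}V_{\mathbb R})\,n\cong V_{\mathbb R}$.

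The space of $\Gamma$-invariant skew forms is one-dimensional, and it is defined over $\mathbb Q$ with respect to this lattice. After rescaling the lattice by a real number, $Q$ is integer valued on it. ∎

### 4.2 Zariski density

**Proposition 11.** *The group $\Gamma$ is Zariski dense in $\mathrm{Sp}(V)$.*

*Proof.* Let $\mathfrak g$ be the Lie algebra of the Zariski closure. It contains all monodromy logarithms. Since $\Gamma$ is irreducible, $V$ is a direct sum of irreducible $\mathfrak g$-modules of a common dimension $d$, which divides $6$. Proposition 9 gives a nilpotent element of $\mathfrak g$ with nonzero cube. So $d\ge4$, and therefore $d=6$.

The only proper irreducible subalgebras of $\mathfrak{sp}(6,\mathbb C)$ are $\mathfrak{sl}_2$ acting on $S^5\mathbb C^2$ and $\mathfrak{sl}_2\oplus\mathfrak{so}_3$ acting on $\mathbb C^2\otimes\mathbb C^3$. Their nonzero nilpotent elements have rank at least three. By (3.1), $\mathfrak g$ contains a nilpotent element of rank two. Hence $\mathfrak g=\mathfrak{sp}(V)$. ∎

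**Corollary 12.** *The function $\Psi$ is not constant.*

*Proof.* Otherwise the Zariski closure of the developed Lagrangian cone would be a three-dimensional subvariety of $V$. It would be invariant under $\Gamma$, and hence under $\mathrm{Sp}(V)$. But $\mathrm{Sp}(V)$ acts transitively on $V\setminus0$. ∎

### 4.3 Faithfulness and thinness

Let $X$ be the universal cover of $\bar M$, and let $\widetilde M\to X$ be the pullback of $M=L\setminus0$. The flat bundle is trivial over $X$, so every point of $\widetilde M$ defines a vector in $V$.

**Theorem 13.** *The manifold $X$ is contractible, and $\operatorname{Re}:\widetilde M\to V_{\mathbb R}$ is an open embedding. Consequently $\pi_1(\bar M)\cong\Gamma$, and $\Gamma$ has infinite index in $\mathrm{Sp}(\Lambda)$ for every invariant lattice $\Lambda$ as in Definition 2.*

*Proof.* Let $w=\operatorname{Re}z$, where $z\in\widetilde M$ lies over $x_0\in X$. Write $w=w^3+w^2+w^1+w^0$ for the Hodge decomposition of $w$ at a variable point of $X$. On the open set $U=\{w^3\ne0\}$ put
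$$\varphi=\log\|w^3\|^2=\log|\gamma(s,w)|^2-\log\|s\|^2 .$$
Since $\gamma(s,w)$ is holomorphic, $\varphi$ is a Kähler potential. Differentiating, with $\nabla^{\bar g}$ the Levi-Civita connection, we get
$$\partial\varphi(v)=\frac{\gamma(\theta_vs,w)}{\gamma(s,w)},\qquad (\nabla^{\bar g}\partial\varphi)(v,v')=\frac{\gamma(\theta_v\theta_{v'}s,w)}{\gamma(s,w)}-\partial\varphi(v)\,\partial\varphi(v')$$
for vectors $v,v'$ of type $(1,0)$.

Thus $|\partial\varphi|=\|w^2\|/\|w^3\|$. The critical points of $\varphi$ are exactly the points $x$ with $w\in\operatorname{Re}L_x$. Since $\|w^1\|=\|w^2\|$, the $(2,0)$-part of the Hessian is bounded by a constant times $|C|\,|\partial\varphi|+|\partial\varphi|^2$. By Theorem 8, $|C|$ is bounded. So there are constants $\eta,\epsilon>0$ such that
$$\operatorname{Hess}\varphi\ge\epsilon\,\bar g\qquad\text{wherever }|d\varphi|<\eta .$$

Consider a descending gradient trajectory along which $\varphi$ is bounded below. While $|d\varphi|\ge\eta$, the function $\varphi$ drops by at least $\eta$ per unit length. Once $|d\varphi|<\eta$, the norm $|d\varphi|$ decays exponentially in time. The trajectory therefore has finite length. By completeness and the lower bound on $\varphi$, it converges to a point of $U$, which is a nondegenerate local minimum.

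Let $B\subset U$ be the basin of attraction of $x_0$. It is open. On its closure $\overline B$ in $X$ we have $\|w^3\|\ge\|w^3(x_0)\|>0$. So $\overline B$ lies in $U$, and it is invariant under the descending flow.

A trajectory starting at $x\in\overline B$ therefore converges to a local minimum $x_1$. The basin of $x_1$ is an open neighbourhood of $x$, so it meets $B$. Hence $x_1=x_0$ and $x\in B$. It follows that $B=X$. Thus $X$ is contractible, and $x_0$ is the only critical point of $\varphi$.

If $\operatorname{Re}z'=\operatorname{Re}z$, then $z'$ lies over a critical point of $\varphi$, that is, over $x_0$. Since $L_{x_0}\cap\overline{L_{x_0}}=0$, this forces $z'=z$. So the local diffeomorphism $\operatorname{Re}$ is injective.

The group $\pi_1(\bar M)$ acts freely on $\widetilde M$, and $\operatorname{Re}$ is equivariant. Hence the monodromy representation is faithful, and $\Gamma$ acts freely on a nonempty open subset of $V_{\mathbb R}$. On the other hand, a finite index subgroup of $\mathrm{Sp}(\Lambda)$ contains, for every rational vector $e\neq0$, a nontrivial transvection which fixes $e$. Such vectors are dense in $V_{\mathbb R}$, so $\Gamma$ has infinite index. ∎

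Theorem 1 now follows from Theorems 7, 8, 10 and 13, Propositions 9 and 11, and Corollary 12. The group $\Gamma$ contains the copy of $\mathbb Z^2$ generated by $\exp N_1$ and $\exp N_2$ at a double point of $H$. Its Euler characteristic is $e(\bar M)=243$.

## 5. The one-loop deformed c-map

From now on $c>0$ denotes the one-loop parameter. By [CDS, §3.3], the one-loop deformed c-map gives a quaternionic Kähler manifold $(\bar N,g^c_{FS})$ of dimension $12$ which fibres over $\bar M$. The fibre coordinates are $\rho>0$, $\tilde\phi\in\mathbb R/2\pi c\mathbb Z$ and $v\in V_{\mathbb R}^*$. The transition functions act on $v$ by the dual monodromy, and they shift $\tilde\phi$ by a function on the base.

In the notation of [CDS], and with $\omega_0$ the symplectic form on $V_{\mathbb R}^*$, the metric is
$$g^c_{FS}=\frac{\rho+c}{\rho}\,\bar g+\frac{\rho+2c}{\rho+c}\,\frac{d\rho^2}{4\rho^2}+\frac{\rho+c}{\rho+2c}\,\frac{\vartheta^2}{4\rho^2}+\frac{\hat H}{2\rho}+\frac{2c}{\rho^2}\,e^{\mathcal K}\Big|\sum X^IA_I\Big|^2,$$
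where
$$\vartheta=d\tilde\phi+\omega_0(v,dv)+c\,d^c\mathcal K .$$
Here $\hat H$ is a positive definite quadratic form in $dv$ of determinant one. The identity
$$\tfrac12\hat H=-\sum N^{IJ}A_I\bar A_J+2e^{\mathcal K}\Big|\sum X^IA_I\Big|^2$$
of [ACDM, Lemma 3], together with the signature $(1,2)$ of $(N_{IJ})$, gives
$$e^{\mathcal K}\Big|\sum X^IA_I\Big|^2\le\tfrac12\hat H. \tag{5.1}$$

By Theorem 10 there is a monodromy invariant lattice $\Lambda'\subset V_{\mathbb R}^*$ with $\omega_0(\Lambda',\Lambda')\subset2\pi c\mathbb Z$. It acts freely and properly on each fibre by
$$\lambda\cdot(\rho,\tilde\phi,v)=(\rho,\ \tilde\phi-\omega_0(\lambda,v),\ v+\lambda).$$
This action preserves $g^c_{FS}$ and is compatible with the transition functions. Let $\bar N_{\Lambda'}$ be the fibrewise quotient.

**Corollary 14.** *For every $c>0$, the manifold $\bar N_{\Lambda'}$ is a complete quaternionic Kähler manifold of dimension $12$ and negative scalar curvature. For every $\rho_0>0$, the region $\{\rho\ge\rho_0\}$ has finite volume and its complement has infinite volume.*

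*Proof.* The projection to $\bar M\times\mathbb R^{>0}$ is a fibre bundle with compact fibres. It does not increase lengths if the base is given the metric $\bar g+d\rho^2/4\rho^2$. This metric is complete by Theorem 8, so $\bar N_{\Lambda'}$ is complete.

Consider the comparison metric
$$g_0=\bar g+\frac{d\rho^2}{\rho^2}+\frac{\vartheta^2}{\rho^2}+\frac{\hat H}{\rho},$$
whose volume form is $\rho^{-5}\,d\mathrm{vol}_{\bar g}\,d\rho\,d\tilde\phi\,d^6v$. We have $g^c_{FS}\ge\frac18g_0$ everywhere. By (5.1), $g^c_{FS}$ is bounded above by a constant multiple of $g_0$ on $\{\rho\ge\rho_0\}$. Since $\bar M$ has finite volume, both assertions follow by integrating $\rho^{-5}$. ∎
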